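\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Sobolev extension domains and weighted perimeters]
{A characterization of Sobolev extension domains by weighted perimeters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the bounded $L^{1,p}$-extension domains in $\R^n$, for all $n\ge2$ and $1<p<\infty$, by an extension property of sets. The condition is that every weight in $L^{p'}(\R^n)$ has a majorant $w\in L^{p'}(\R^n)$ for which subsets of the domain extend with controlled $w$-weighted perimeter. This is a counterpart for $p>1$ of the theorem of Burago and Maz'ya. We also prove converses to the necessary condition of Garc\'ia-Bravo, Rajala and Takanen, in which the weight is a power of the distance to the boundary. If the boundary has Assouad dimension less than $n+1-p$, then the domain is an $L^{1,q}$-extension domain for all $1<q\le p$ if and only if their inequality holds locally uniformly for these $q$. No assumption is made on the topology of the domain.
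\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, and let $L^{1,p}(\Omega)$ consist of the locally integrable functions with gradient in $L^p(\Omega)$. One says that $\Omega$ is an $L^{1,p}$-extension domain when each $u\in L^{1,p}(\Omega)$ is the restriction of some $U\in L^{1,p}(\R^n)$ with $\|\nabla U\|_{L^p(\R^n)}\le C\|\nabla u\|_{L^p(\Omega)}$. The least such $C$ is the extension norm. For bounded domains the space $W^{1,p}$ leads to the same class \cite{HK1991}. This class contains the Lipschitz domains \cite{stein} and the uniform domains \cite{Jones}, and a basic problem is to describe it geometrically. In this paper we describe it, in every dimension, by comparing weighted areas of hypersurfaces.

For general domains, the known characterizations are statements about function spaces. Haj\l asz, Koskela and Tuominen \cite{HKT2008} showed that for $p>1$ extendability amounts to a measure density condition together with the equality of the Sobolev and Haj\l asz spaces on $\Omega$. Mishra and Mohanta \cite{MM2026} recently gave a characterization with a Bourgain--Brezis--Mironescu inequality in place of that equality. Geometric answers are available for simply connected planar domains. For $p=2$ the extension domains among them are the quasidisks, see \cite{Jones} and the references there. For $p>2$ they are described by Shvartsman's condition on curves in $\Omega$ \cite{S2010}, and for $1<p<2$ by the condition of Koskela, Rajala and Zhang on curves in the complement \cite{KRZ2015}.

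In higher dimensions the model is the case $p=1$. By a \emph{weight} we mean a lower semicontinuous function $w\colon\R^n\to(0,\infty]$. We write
\[
P_w(A,U)=\int_{U\cap\partial^MA}w\,d\cH^{n-1},
\]
where $\partial^MA$ is the measure theoretic boundary of $A$. Let us say that $\Omega$ has the \emph{$w$-perimeter extension property} with constant $K$ if for every measurable $A\subset\Omega$ there is a measurable $\widetilde A\subset\R^n$ such that
\[
\widetilde A\cap\Omega=A\qquad\text{and}\qquad P_w(\widetilde A,\R^n)\le K P_w(A,\Omega).
\]
Burago and Maz'ya \cite{BM1967} proved that this property for $w\equiv1$ is equivalent to the extendability of functions of finite total variation. Garc\'ia-Bravo and Rajala \cite{GBR2022} obtained the $W^{1,1}$-extension domains by asking in addition that $\cH^{n-1}(\partial^M\widetilde A\cap\partial\Omega)=0$.

For $1<p<2$, Garc\'ia-Bravo, Rajala and Takanen \cite[Theorem 1.1]{GBRT} proved that in an $L^{1,p}$-extension domain every measurable set $A$ has an extension $\widetilde A$ with
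\begin{equation}\tag{$\mathrm P_p$}
\int_{\partial^M\widetilde A}\dist(z,\partial\Omega)^{1-p}\,d\cH^{n-1}(z)\le K_p\int_{\Omega\cap\partial^MA}\dist(z,\partial\Omega)^{1-p}\,d\cH^{n-1}(z).
\end{equation}
They also pointed out that $(\mathrm P_p)$ is not sufficient: many small holes near $\partial\Omega$ can make the right-hand side infinite without affecting extendability. Our main theorem shows that extension of sets does characterize extension of functions, once the weight is allowed to vary. As usual, $p'=p/(p-1)$.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded domain and let $1<p<\infty$. The following are equivalent.
\begin{enumerate}
\item $\Omega$ is an $L^{1,p}$-extension domain.
\item For every weight $h\in L^{p'}(\R^n)$ there is a weight $w\in L^{p'}(\R^n)$ such that $w\ge h$ and $\Omega$ has the $w$-perimeter extension property.
\end{enumerate}
If these hold, then $w$ can be taken to be a Muckenhoupt $A_1$-weight with $\|w\|_{p'}\le2\|h\|_{p'}$, and with the $A_1$-constant and the perimeter extension constant independent of $h$.
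\end{theorem}

When $p=1$, a weight in $L^{p'}$ has a constant majorant, so the condition of Burago and Maz'ya is the natural endpoint of (2). For $p>1$ the coarea formula no longer reduces functions to sets, and the difficult implication is the one from (1) to (2).

Condition (2) involves all weights. If the boundary is not too large, the explicit weights of \cite{GBRT} are enough. The assumption we need is that for all balls
\begin{equation}\tag{$\mathrm D_p$}
\int_{B(x,r)}\dist(z,\partial\Omega)^{1-p}\,dz\le Cr^{n+1-p}.
\end{equation}
It holds when the Assouad dimension of $\partial\Omega$ is less than $n+1-p$. In particular it holds for every $1<p<2$ when $\partial\Omega$ is Ahlfors $(n-1)$-regular. Its role is to exclude the perforations mentioned above.

\begin{theorem}\label{thm:converse}
Let $1<p<2$ and let $\Omega\subset\R^n$ be a bounded domain satisfying $(\mathrm D_p)$. The following are equivalent.
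\begin{enumerate}
\item $\Omega$ is an $L^{1,q}$-extension domain for every $1<q\le p$.
\item $\Omega$ satisfies $(\mathrm P_q)$ for every $1<q\le p$, with constants $K_q$ that are bounded on compact subsets of $(1,p]$.
\end{enumerate}
\end{theorem}

Neither measure density nor a Poincar\'e inequality is assumed here. If a Sobolev inequality is available, then $(\mathrm P_p)$ is needed for one exponent only. Recall that for $p<n$ every bounded $L^{1,p}$-extension domain satisfies
\begin{equation}\tag{$\mathrm S_p$}
\|u-u_\Omega\|_{L^{np/(n-p)}(\Omega)}\le C\|\nabla u\|_{L^p(\Omega)}\qquad\text{for all }u\in W^{1,p}(\Omega),
\end{equation}
and that so does every John domain \cite{Bojarski}.

\begin{theorem}\label{thm:single}
Let $1<p<2$ and let $\Omega\subset\R^n$ be a bounded domain satisfying $(\mathrm D_p)$, $(\mathrm S_p)$ and $(\mathrm P_p)$. Then there is $\delta>0$ such that $\Omega$ is an $L^{1,q}$-extension domain for all $p<q<p+\delta$.

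Consequently, for all but countably many of the exponents $p$ for which a given bounded domain satisfies $(\mathrm D_p)$, it is an $L^{1,p}$-extension domain if and only if it satisfies $(\mathrm S_p)$ and $(\mathrm P_p)$.
\end{theorem}

Thus, for a John domain with Ahlfors $(n-1)$-regular boundary, the necessary condition of \cite{GBRT} is sufficient for all but countably many $p\in(1,2)$. We do not decide what happens at the remaining exponents. For $p\ge2$, or when $(\mathrm D_p)$ fails, we have only the less explicit Theorem \ref{thm:main}.

All three theorems rest on Proposition \ref{prop:main}, which estimates the oscillations of many functions at once. By duality this estimate produces the weights of Theorem \ref{thm:main}. Vector-valued extension was first studied by Garc\'ia-Bravo, Ikonen and Zhu \cite{GIZ}. They obtained it for $p\ge n$ from a Poincar\'e inequality on balls of $\Omega$, which can fail for $p<n$. Several of our tools are borrowed. The extension operator and the sharp maximal function follow \cite{S2006,HKT2008}. We lower the exponent by the Lipschitz truncation method of Lewis \cite{Lewis}, in the spirit of Keith and Zhong \cite{KZ}. Lemma \ref{lem:density} is a density estimate of De Giorgi type, and the weights are summed by the algorithm of Rubio de Francia \cite{RdF}.

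\section{Preliminaries}

By scaling we assume that $\diam\Omega=1$, and we write $d(z)=\dist(z,\partial\Omega)$. The letters $C$ and $c$ denote positive constants that may depend on $n$, on $\Omega$ and on the exponents, unless something else is said. Further dependence is shown by a subscript. For a ball $B$, the concentric ball with $\lambda$ times the radius is $\lambda B$. The open $r$-neighbourhood of a set $Z$ is $B(Z,r)$, the mean of $u$ over $Z$ is $u_Z$, and $M$ is the centered Hardy--Littlewood maximal operator.

For $u=(u_1,\dots,u_N)\colon\Omega\to\R^N$ we put
\[
|u|=\max_i|u_i|\qquad\text{and}\qquad|\nabla u|=\max_i|\nabla u_i|,
\]
and we extend $|\nabla u|$ by zero outside $\Omega$. \emph{No constant below depends on $N$.}

\subsection{Sets of finite perimeter}
The set $\partial^MA$ consists of the points where both $A$ and its complement have positive upper density. We use the following facts from \cite{AFP2000} and \cite[4.5.11]{F1969}, for an open set $U$ and a weight $w$. If $P_w(A,U)<\infty$, then $A$ has locally finite perimeter in $U$, and there $|D\chi_A|$ is the restriction of $\cH^{n-1}$ to $\partial^MA$. For $u\in BV_{loc}(U)$ we have the coarea formula
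\begin{equation}\label{eq:coarea}
\int_Uw\,d|Du|=\int_\R P_w(\{u>t\},U)\,dt.
\end{equation}
The left-hand side is lower semicontinuous under convergence in $L^1_{loc}(U)$.

\subsection{Size estimates}
For $u\in L^1(\Omega;\R^N)$, $x\in\R^n$ and $r>0$ let
\[
\omega_ru(x)=r^{-2n-1}\int_{\Omega\cap B(x,r)}\int_{\Omega\cap B(x,r)}|u(y)-u(z)|\,dy\,dz,\qquad u^\sharp(x)=\sup_{r>0}\omega_ru(x).
\]
If $B(x,r)\subset B(x',r')$, then $\omega_ru(x)\le(r'/r)^{2n+1}\omega_{r'}u(x')$. If $u_j\to u$ in $L^1(\Omega)$, then $u^\sharp\le\liminf_j u_j^\sharp$. The Poincar\'e inequality on a ball, whose proof by integration along segments works for every $N$, gives
\begin{equation}\label{eq:interior}
\omega_ru(x)\le C\fint_{B(x,r)}|\nabla u|\qquad\text{if }d(x)\ge r.
\end{equation}
If $N=1$ and $U\in BV_{loc}(\R^n)$ extends $u$, then for all $x$ and $r$
\begin{equation}\label{eq:BVpoincare}
\omega_ru(x)\le Cr^{-n}|DU|(B(x,r)).
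\end{equation}

By \cite[Theorem 2]{HKT2008}, a bounded $L^{1,p}$-extension domain satisfies the measure density condition
\begin{equation}\label{eq:mdc}
|\Omega\cap B(x,r)|\ge cr^n\qquad\text{for }x\in\overline\Omega,\ 0<r\le1.
\end{equation}
This implies $|\partial\Omega|=0$. For the rest of this section we assume \eqref{eq:mdc}. Let $u$ be continuous. Comparing its means over the sets $\Omega\cap B(x,2^{-j}r)$, we get for $x,y\in\Omega$ and $r>0$
\begin{equation}\label{eq:telescope}
\int_{\Omega\cap B(x,r)}|u-u(x)|\le Cr^{n+1}u^\sharp(x),\qquad|u(x)-u(y)|\le C|x-y|\big(u^\sharp(x)+u^\sharp(y)\big).
\end{equation}
The second inequality yields
\begin{equation}\label{eq:outside}
u^\sharp\le CM(\chi_\Omega u^\sharp)\qquad\text{in }\R^n.
\end{equation}

\subsection{Whitney decomposition}
For an integer $k\ge0$ let $\cW_k$ be the family of maximal closed dyadic cubes $Q$ whose side length satisfies $\ell(Q)\le\max\{2^{-k},\dist(Q,\Omega)\}$. These cubes tile $\R^n$, touching cubes have comparable sizes, and the cubes that meet $\Omega$ have side length $2^{-k}$. Let $\{\psi_Q\}$ be the usual smooth partition of unity, obtained by normalizing fixed bump functions as in \cite[Chapter VI]{stein}. Then $|\nabla\psi_Q|\le C/\ell(Q)$, and $\psi_Q$ vanishes on the cubes that do not touch $Q$. With $x_Q$ the center of $Q$, set
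\[
Q^*=\Omega\cap B(x_Q,6\sqrt n\,\ell(Q))\qquad\text{and}\qquad E_ku=\sum_{Q\in\cW_k}u_{Q^*}\psi_Q.
\]
We have $|Q^*|\ge c\min\{1,\ell(Q)\}^n$, and $Q^*=\Omega$ if $\ell(Q)\ge1$. On $Q$,
\begin{equation}\label{eq:gradE}
|\nabla E_ku|\le\frac C{\ell(Q)}\sum_{P\in\cW_k,\ P\cap Q\ne\emptyset}|u_{Q^*}-u_{P^*}|.
\end{equation}
Only the finitely many touching pairs with $\min\{\ell(P),\ell(Q)\}\le1$ contribute. For such a pair, with a constant $C_0=C_0(n)\ge1$,
\begin{equation}\label{eq:pair}
\frac1{\ell(Q)}\fint_{Q^*}\fint_{P^*}|u(y)-u(z)|\,dy\,dz\le C\omega_{C_0\ell(Q)}u(x)\qquad\text{for all }x\in Q.
\end{equation}
In particular $|\nabla E_ku|\le Cu^\sharp$. As $k\to\infty$, the functions $E_ku$ converge to $u$ at its Lebesgue points in $\Omega$, and they stabilize at each point outside $\overline\Omega$. Hence they converge almost everywhere to an extension $Eu$ of $u$. They all equal $u_\Omega$ outside a fixed ball, so weak compactness gives
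\begin{equation}\label{eq:E}
\|\nabla Eu\|_{L^p(\R^n)}\le C\|u^\sharp\|_{L^p(\R^n)},\qquad1<p<\infty.
\end{equation}

To prove that a domain is an $L^{1,p}$-extension domain, it is enough to extend the bounded smooth functions in $L^{1,p}(\Omega)$ with a uniform constant. This follows from truncation, the Meyers--Serrin theorem and weak compactness, and does not require \eqref{eq:mdc}.

\section{Proof of the characterization}

We deduce Theorem \ref{thm:main} from two lemmata, stated at the places where they are needed. The second one is proved right after the theorem, and the first one in Section \ref{sec:oscillation}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (2). For a bounded nonnegative $u\in L^{1,p}(\Omega)$ and $\phi\in C_c^\infty(\R^n;\R^n)$ put
\[
\Delta(u,\phi)=\int_\Omega u\Div\phi-\|u\|_\infty\int_{\R^n\setminus\Omega}|\Div\phi|.
\]
Suppose that $\Omega$ has the $w$-perimeter extension property with constant $K$ and that $|\phi|\le w$. The Gauss--Green formula for an extension of $A_t=\{u>t\}$ gives
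\[
\int_{A_t}\Div\phi\le KP_w(A_t,\Omega)+\int_{\R^n\setminus\Omega}|\Div\phi|.
\]
Integrating over $0<t<\|u\|_\infty$ and using \eqref{eq:coarea}, we get
\begin{equation}\label{eq:Delta}
\Delta(u,\phi)\le K\int_\Omega w|\nabla u|\le K\|w\|_{p'}\|\nabla u\|_p.
\end{equation}
It follows that $\Delta(u,\phi)\le C\|\nabla u\|_p\|\phi\|_{p'}$ with one constant $C$. Indeed, otherwise by homogeneity there are $u_j$ and $\phi_j$ with $\|\nabla u_j\|_p\le1$, $\|\phi_j\|_{p'}\le2^{-j}$ and $\Delta(u_j,\phi_j)\ge j$. Applying (2) to $h(x)=e^{-|x|}+\sum_j|\phi_j(x)|$ then contradicts \eqref{eq:Delta}.

Fix $u$. We apply the Hahn--Banach theorem to the functional $(\phi,\Div\phi)\mapsto\int_\Omega u\Div\phi$, defined on a subspace of $L^{p'}(\R^n;\R^n)\times L^1(\R^n\setminus\Omega)$. It gives a vector field $V$ with $\|V\|_p\le C\|\nabla u\|_p$ and a function $f\in L^\infty(\R^n\setminus\Omega)$ such that
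\[
\int_\Omega u\Div\phi+\int_{\R^n\setminus\Omega}f\Div\phi=-\int_{\R^n}V\cdot\phi\qquad\text{for all }\phi.
\]
So the extension of $u$ by $f$ has gradient $V$. This proves (1).

Assume now (1). By \eqref{eq:BVpoincare} and the maximal theorem,
\begin{equation}\label{eq:sharp}
\|u^\sharp\|_{L^p(\R^n)}\le C\|\nabla u\|_{L^p(\Omega)}
\end{equation}
for real-valued $u\in W^{1,p}(\Omega)$. The main step is to pass to many functions at once.

\begin{lemma}\label{lem:family}
If $\Omega$ is an $L^{1,p}$-extension domain, then \eqref{eq:sharp} holds for all $u\in W^{1,p}(\Omega;\R^N)$, with a constant independent of $N$.
\end{lemma}

The next lemma is the dual form of this estimate.

\begin{lemma}\label{lem:weight}
If $\Omega$ is an $L^{1,p}$-extension domain and $h\in L^{p'}(\R^n)$ is a weight, then there is a weight $Th$ with $\|Th\|_{p'}\le C\|h\|_{p'}$ and the following property. Whenever $A\subset\Omega$ is measurable and $P_{Th}(A,\Omega)<\infty$, we have $E\chi_A\in BV_{loc}(\R^n)$ and
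\[
\int_{\R^n}h\,d|DE\chi_A|\le P_{Th}(A,\Omega).
\]
\end{lemma}

Given $h$, define weights by $h_0=h$ and $h_{j+1}=Th_j+Mh_j$. There is a constant $K$, independent of $h$, with $\|h_{j+1}\|_{p'}\le\frac K2\|h_j\|_{p'}$. The weight
\[
w=\sum_{j=0}^\infty K^{-j}h_j
\]
satisfies $w\ge h$, $\|w\|_{p'}\le2\|h\|_{p'}$ and $Mw\le Kw$. Let $A\subset\Omega$ be measurable. If $P_w(A,\Omega)=\infty$, we take $\widetilde A=A$. Otherwise Lemma \ref{lem:weight} gives
\[
\int_{\R^n}w\,d|DE\chi_A|\le\sum_{j=0}^\infty K^{-j}P_{h_{j+1}}(A,\Omega)\le KP_w(A,\Omega).
\]
By \eqref{eq:coarea} there is $t\in(0,1)$ with $P_w(\{E\chi_A>t\},\R^n)\le KP_w(A,\Omega)$. Since $E\chi_A=\chi_A$ almost everywhere in $\Omega$, a modification of $\{E\chi_A>t\}$ on a null set is the required $\widetilde A$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weight}]
Fix $k$, and list the touching pairs of cubes that contribute to \eqref{eq:gradE} as $(Q_i,P_i)$, $i=1,\dots,N$. Define $f_i\in L^\infty(\Omega)$ by
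\[
\int_\Omega f_iu=\frac{u_{Q_i^*}-u_{P_i^*}}{\ell(Q_i)}\int_{Q_i}h.
\]
By \eqref{eq:gradE},
\begin{equation}\label{eq:fi}
\int_{\R^n}h|\nabla E_k\chi_A|\le C\sum_i\Big|\int_Af_i\Big|.
\end{equation}
For $u=(u_1,\dots,u_N)\in W^{1,p}(\Omega;\R^N)$, the estimate \eqref{eq:pair} and Lemma \ref{lem:family} give
\[
\Big|\sum_i\int_\Omega f_iu_i\Big|\le C\int_{\R^n}hu^\sharp\le C\|h\|_{p'}\big\|\max_i|\nabla u_i|\big\|_p.
\]
By the Hahn--Banach theorem there are $\sigma_i\in L^{p'}(\Omega;\R^n)$ such that
\[
\Big\|\sum_i|\sigma_i|\Big\|_{p'}\le C\|h\|_{p'}\qquad\text{and}\qquad\int_\Omega f_iu=\int_\Omega\sigma_i\cdot\nabla u\quad\text{for all }u\in W^{1,p}(\Omega).
\]

In order to test with $\chi_A$ we approximate $\sigma_i$ by compactly supported fields. Consider the subspace $\{(-\Div\phi,\phi):\phi\in C_c^\infty(\Omega;\R^n)\}$ of $L^{p'}(\Omega;\R^{1+n})$. Its annihilator consists of the pairs $(u,-\nabla u)$ with $u\in W^{1,p}(\Omega)$, and these annihilate $(f_i,\sigma_i)$. Hence there are $\phi_{i,j}\in C_c^\infty(\Omega;\R^n)$ with $-\Div\phi_{i,j}\to f_i$ in $L^{p'}(\Omega)$ as $j\to\infty$ and $\sum_{i,j}\|\phi_{i,j}-\sigma_i\|_{p'}\le\|h\|_{p'}$. The function $v_k=\sup_j\sum_i|\phi_{i,j}|$ is lower semicontinuous on $\R^n$, and $\|v_k\|_{p'}\le C\|h\|_{p'}$. If $A$ has locally finite perimeter in $\Omega$, then \eqref{eq:fi} and the Gauss--Green formula give
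\begin{equation}\label{eq:vk}
\int_{\R^n}h|\nabla E_k\chi_A|\le C\lim_{j\to\infty}\sum_i\Big|\int_A\Div\phi_{i,j}\Big|\le C\int_{\Omega\cap\partial^MA}v_k\,d\cH^{n-1}.
\end{equation}
The constants do not depend on $k$.

By Mazur's lemma there are finite convex combinations $\tilde v_j$ of $\{v_k:k\ge j\}$ that converge in $L^{p'}$. Passing to a subsequence, we may assume that $\sum_j\|\tilde v_{j+1}-\tilde v_j\|_{p'}\le\|h\|_{p'}$. Then $v=h+\sup_j\tilde v_j$ is a weight with $\|v\|_{p'}\le C\|h\|_{p'}$. Taking the same convex combinations in \eqref{eq:vk}, we find that
\[
\liminf_{k\to\infty}\int_{\R^n}h|\nabla E_k\chi_A|\le CP_v(A,\Omega).
\]
Since $E_k\chi_A\to E\chi_A$ in $L^1_{loc}(\R^n)$ and $h$ is locally bounded away from zero, the lemma follows by lower semicontinuity, with $Th=Cv$.
\end{proof}

\section{An oscillation estimate}\label{sec:oscillation}

In this section we prove Lemma \ref{lem:family}. We do so under two hypotheses that we will also be able to derive from $(\mathrm P_p)$.

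Fix $b>1$, $1<a\le b+1$, $s\ge a$ and $R_0\in(0,1]$. Let $\cF$ be the class of real-valued locally Lipschitz functions in $W^{1,s}(\Omega)$. For a ball $B$ of radius $R$ write
\[
\cE(v,B)=R^{a-n}\int_{\Omega\cap B}|\nabla v|^a.
\]
The hypotheses concern balls $B=B(x,R)$ with $R\le R_0$.
\begin{itemize}
\item[(H1)] There are $\kappa>1$ and $C_1$ such that, if $x\in\Omega$ and $v\in\cF$ vanishes on $\Omega\setminus B$, then
\[
|\{v\ge1\}|\le C_1\cE(v,B)^\kappa R^n.
\]
\item[(H2)] For every $\theta>0$ there is $C_\theta$ with the following property. For every $m\in\N$ there is $\eta>0$, independent of $B$, such that, if $v\in\cF$, $0\le v\le1$ and $\cE(v,2B)\le\eta$, then
\[
\sum_{j=1}^m2^{jb}\,|\{y\in B:r_j\,\omega_{r_j}v(y)\ge\theta\}|\le C_\theta R^n,\qquad\text{where }r_j=2^{-j}R.
\]
\end{itemize}
The first is a Sobolev inequality. The second limits the size of the set along which nearly disconnected parts of $\Omega\cap2B$ can approach each other.

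\begin{proposition}\label{prop:main}
Assume {\rm(H1)} and {\rm(H2)}. Then $\Omega$ satisfies \eqref{eq:mdc}, and there is $\delta>0$, depending only on $n$, $b$, $\kappa$, $C_1$ and the constants $C_\theta$, such that
\[
\|u^\sharp\|_{L^p(\R^n)}\le C\|\nabla u\|_{L^p(\Omega)}\qquad\text{for all }a<p<b+\delta\text{ and }u\in\cF^N.
\]
The constant is independent of $N$ and is locally bounded as a function of $p$.
\end{proposition}

\begin{proof}
Let $u\in\cF^N$ be nonconstant with $|\nabla u|\in L^p$, and put $G=(M|\nabla u|^a)^{1/a}$. Since $p>a$,
\begin{equation}\label{eq:MG}
\|G\|_p+\|MG\|_p\le C\|\nabla u\|_p.
\end{equation}
We use three lemmata, which are proved afterwards. The constants in the first two depend only on the parameters allowed for $\delta$. The first lemma says that each value of $u$ is almost attained on a fixed portion of every ball around the point.

\begin{lemma}\label{lem:density}
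Assume {\rm(H1)}. There are $L$ and $c_1>0$ such that for all $u\in\cF^N$, $x\in\Omega$ and $R\le R_0$ the set
\[
S(x,R)=\{y\in\Omega\cap B(x,R):|u(y)-u(x)|\le LW(x,R)\}
\]
has measure at least $c_1R^n$, where
\[
W(x,R)=\sum_{j=0}^\infty2^{-j}R\Big(\fint_{B(x,2^{-j}R)}|\nabla u|^a\Big)^{1/a}\le2RG(x).
\]
\end{lemma}

This already gives \eqref{eq:mdc}. The second lemma compares the oscillations at two scales.

\begin{lemma}\label{lem:step}
Let $B=B(x_0,R)$ with $R\le R_0/8$, let $m\in\N$ and $r=2^{-m}R$. There is an open set $Z\subset B$ with $|Z|\le Cm^{-1}2^{-mb}R^n$ such that
\[
\omega_ru(x)\le C_m\fint_{17B}G+C2^m\omega_{4R}u(x_0)\chi_Z(x)\qquad\text{for all }x\in B.
\]
\end{lemma}

The third lemma will improve this where $\Omega$ has no large holes.

\begin{lemma}\label{lem:full}
Assume \eqref{eq:mdc}. If $0<\rho\le r\le1$ and $\dist(\cdot,\Omega)\le\rho/3$ on $B(x,r)$, then
\[
\omega_ru(x)\le C\fint_{B(x,2r)}\omega_\rho u.
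\]
\end{lemma}

Let $m\ge2$ be an integer to be chosen. For $k\ge0$ set
\[
t_k=2^{-(m+5)k}R_0,\qquad f_k=\omega_{t_k}u,\qquad H_k(x)=\sup_{\rho\ge t_k}\fint_{B(x,\rho)}G.
\]
Then $H_k\le H_{k+1}\le MG$. Fix $k$ and tile $\R^n$ by cubes $Q$ of diameter $R=t_k/32$, so that $t_{k+1}=2^{-m}R$. For such a cube let $B=B(x_Q,R)$. For every $x\in Q$,
\[
\fint_{17B}G\le CH_k(x),\qquad\omega_{4R}u(x_Q)\le Cf_k(x),\qquad B(x,2t_{k+1})\subset B.
\]
Lemma \ref{lem:step} shows that for all large $K$
\[
\int_Q(f_{k+1}-KH_k)_+^p\le C^pm^{-1}2^{m(p-b)}\int_Qf_k^p.
\]
We fix $m$ so that $2C^pm^{-1}\le2^{-p-1}$ for all $1\le p\le b+1$, and we put $\delta=1/m$. For $p<b+\delta$ this gives
\begin{equation}\label{eq:contraction}
\int_Q(f_{k+1}-KH_k)_+^p\le2^{-p-1}\int_Qf_k^p.
\end{equation}

Next let $l>m$ and $\rho=2^{-l}R$. Call $Q$ \emph{full} if $\dist(\cdot,\Omega)\le\rho/3$ on $B$. For $x$ in a full cube, Lemma \ref{lem:full} followed by Lemma \ref{lem:step} with $l$ in place of $m$ gives
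\[
f_{k+1}(x)\le C_m\fint_B\omega_\rho u\le C_{m,l}H_k(x)+C_m2^{l(1-b)}f_k(x).
\]
Since $b>1$, we can fix $l$, and then $K$, so that \eqref{eq:contraction} holds and
\begin{equation}\label{eq:fullcube}
f_{k+1}\le KH_k+\tfrac12f_k\qquad\text{on full cubes}.
\end{equation}

Define the excess $e_k=(f_k-2KH_k)_+$. On a full cube \eqref{eq:fullcube} gives $e_{k+1}\le\frac12e_k$. If $B\cap\Omega=\emptyset$, then $e_{k+1}=0$ on $Q$. For each remaining cube there is $\xi\in B$ with $\rho/3<\dist(\xi,\Omega)\le2R$, and we let $D_Q=B(\xi,\rho/6)$. On $D_Q$ the distance to $\Omega$ is comparable to $t_k$. Hence the balls $D_Q$, taken over all $Q$ and all $k$, have bounded overlap. Also $H_k(x)\le2^nMG(y)$ for $x\in Q$ and $y\in D_Q$. So for these cubes \eqref{eq:contraction} yields
\[
\int_Qe_{k+1}^p\le2^{-p-1}\int_Q(e_k+2KH_k)^p\le\frac12\int_Qe_k^p+C\int_{D_Q}(MG)^p.
\]
Each $e_k$ is bounded and has compact support. We sum over all cubes and over finitely many $k$, absorb, and obtain
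\begin{equation}\label{eq:excess}
\sum_{k=0}^\infty\|e_k\|_p^p\le2\|e_0\|_p^p+C\|MG\|_p^p.
\end{equation}

It remains to treat the large scales. Choose a connected finite union $\Omega'$ of open balls in $\Omega$ with $|\Omega\setminus\Omega'|\le c_1R_0^n/2$. Chaining the balls gives $\int_{\Omega'}|u-u_{\Omega'}|\le C\|\nabla u\|_1$. Averaging over $S(x,R_0)\cap\Omega'$, we get $|u(x)-u_{\Omega'}|\le CG(x)+C\|\nabla u\|_1$ for every $x\in\Omega$. Therefore the function $f_*=\sup_{r\ge R_0}\omega_ru$ satisfies
\[
f_*(x)\le C(1+\dist(x,\Omega))^{-2n-1}\|\nabla u\|_p.
\]
Finally $e_0\le f_*$ and $u^\sharp\le f_*+C\sup_kf_k\le f_*+CMG+C\sup_ke_k$. The proposition now follows from \eqref{eq:MG} and \eqref{eq:excess}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:density}]
It suffices to prove the claim with $g=|\nabla u|+\varepsilon$ in place of $|\nabla u|$ in the definition of $W$, and then to let $\varepsilon\searrow0$. Write $R_j=2^{-j}R$, $B_j=B(x,R_j)$, $\tau_j=LW(x,R_j)$ and $S_j=S(x,R_j)$. For large $j$ we have $B_j\subset\Omega$, and telescoping the Poincar\'e inequality gives $\fint_{B_j}|u-u(x)|\le CW(x,R_j)$. Thus $|S_j|\ge\frac12|B_j|\ge c_1R_j^n$ for these $j$, provided that $L$ is large and $c_1$ is small.

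If the claim fails, there is therefore a $j$ with $|S_{j+1}|\ge c_1R_{j+1}^n$ and $|S_j|<c_1R_j^n$. The function
\[
v(y)=\Big(\min\Big\{2-\frac{2|y-x|}{R_j},\ \frac{\tau_j-|u(y)-u(x)|}{\tau_j-\tau_{j+1}}\Big\}\Big)_+
\]
belongs to $\cF$, is at least $1$ on $S_{j+1}$, and vanishes outside $S_j$. Since $\tau_j-\tau_{j+1}=LR_j(\fint_{B_j}g^a)^{1/a}$, taking $L\ge1/c_1$ gives
\[
\cE(v,B_j)\le C\big(R_j^{-n}|S_j|+L^{-a}\big)\le Cc_1.
\]
By (H1), $2^{-n}c_1\le C_1(Cc_1)^\kappa$. This is false if $c_1$ is small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Let $\gamma=\fint_{17B}G$. Choose $\Gamma=C_m\gamma$ so that $|\{y\in3B:G(y)>\Gamma\}|<c_1r^n$, and call $y\in\Omega\cap3B$ \emph{good} if $G(y)\le\Gamma$. Let $t=C_m'R\gamma$, where $C_m'$ is so large that $t>2LR\Gamma$. It will be enlarged once below. By Lemma \ref{lem:density},
\begin{equation}\label{eq:good}
|u-u(y)|<t\quad\text{on }S(y,\rho),\qquad\text{if $y$ is good and }\rho\le R.
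\end{equation}
For $x\in B$ let $D(x)$ be the supremum of $|u(y)-u(z)|$ over good $y,z\in B(x,2r)$, with $D(x)=0$ if there are none. Define the open set $Z=\{x\in B:D(x)>5t\}$.

\medskip
\emph{Step 1: The pointwise estimate.} Let $x\in B$ and $y\in\Omega\cap B(x,r)$. By the choice of $\Gamma$, the set $S(y,r)$ contains a good point $y'$. It lies in $B(x,2r)$, and $|u(y)-u(y')|\le2LrG(y)$. Consequently
\[
\omega_ru(x)\le\frac{CD(x)}r+C\fint_{B(x,r)}G\le\frac{CD(x)}r+C_m\gamma.
\]
If $y$ and $z$ are good, then averaging over $S(y,R)\times S(z,R)\subset4B\times4B$ and using \eqref{eq:good} gives $|u(y)-u(z)|\le2t+CR\,\omega_{4R}u(x_0)$. Hence $D\le5t+CR\,\omega_{4R}u(x_0)\chi_Z$, and the pointwise estimate follows.

\medskip
\emph{Step 2: Reduction to real-valued functions.} For $\xi\in\Omega\cap4B$ let $Z_\xi$ be the set of those $x\in B$ for which there are good points $y,z\in B(x,2r)$ with
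\[
|u(y)-u(\xi)|<t\qquad\text{and}\qquad|u(z)-u(\xi)|>4t.
\]
The set of such pairs $(x,\xi)$ is open. If $x\in Z$ and $y,z$ are good points of $B(x,2r)$ with $|u(y)-u(z)|>5t$, then $x\in Z_\xi$ for all $\xi\in S(y,R)$. By Fubini's theorem, $|Z|\le C\sup_\xi|Z_\xi|$.

Fix $\xi$ and consider
\[
v=\min\big\{1,\big(t^{-1}|u-u(\xi)|-2\big)_+\big\}\in\cF.
\]
Let $\rho=2^ir$ with $0\le i\le m$, and let $x\in Z_\xi$, with $y,z$ as in the definition of $Z_\xi$. By \eqref{eq:good}, $v=0$ on $S(y,\rho)$ and $v=1$ on $S(z,\rho)$. Both sets lie in $B(x',4\rho)$ whenever $|x'-x|<\rho$. Thus
\begin{equation}\label{eq:theta}
4\rho\,\omega_{4\rho}v\ge\theta:=4^{-2n}c_1^2\qquad\text{on }B(Z_\xi,\rho).
\end{equation}

\medskip
\emph{Step 3: The measure of $Z_\xi$.} We have $\fint_{17B}|\nabla u|^a\le2^n\inf_{17B}G^a\le2^n\gamma^a$. Hence, for $x\in B$ and $r\le\rho\le R$,
\[
\cE(v,B(x,16\rho))\le C_m(R\gamma/t)^a.
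\]
We take $C_m'$ so large that this is at most the number $\eta$ that (H2) provides for $\theta$ and $m+1$. Let $\rho=2^ir$ as above. We apply (H2) in $B(x,8\rho)$ and keep only the term with radius $4r$. By \eqref{eq:theta} with $r$ in place of $\rho$,
\[
|Z_\xi\cap B(x,8\rho)|\le C(r/\rho)^b\rho^n.
\]
Summing over a maximal $2\rho$-separated set of points $x\in Z_\xi$ gives $|Z_\xi|\le C(r/\rho)^b|B(Z_\xi,\rho)|$. We add these inequalities over $i$, and then use \eqref{eq:theta} and (H2) in the ball $8B$:
\[
(m+1)2^{mb}|Z_\xi|\le C\sum_{i=0}^m2^{(m-i)b}|B(Z_\xi,2^ir)|\le CR^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:full}]
Write $B=B(x,r)$. For $y\in B$ let $\bar u(y)$ be the mean of $u$ over $\Omega\cap B(y,2\rho/3)$, a set of measure at least $c\rho^n$. If $y,y'\in B$ and $|y-y'|\le\rho/3$, then $|\bar u(y)-\bar u(y')|\le C\rho\,\omega_\rho u(y)$. Dividing the segment between $y,z\in B$ into $J=\lceil6r/\rho\rceil$ equal parts, we get
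\[
\int_B\int_B|\bar u(y)-\bar u(z)|\,dy\,dz\le C\rho\sum_{j=1}^J\int_B\int_B\omega_\rho u\big(y+\tfrac jJ(z-y)\big)\,dy\,dz\le Cr^{n+1}\int_B\omega_\rho u.
\]
In the last step we changed variables in $y$ if $j\le J/2$ and in $z$ otherwise. Moreover, if $|y-z|<2\rho/3$, then $y,z\in B(\xi,\rho)$ for all $\xi\in B(y,\rho/3)$. So Fubini's theorem gives $\int_{\Omega\cap B}|u-\bar u|\le C\rho\int_{2B}\omega_\rho u$. The lemma follows from these two estimates.
\end{proof}

The next lemma shows that extension domains satisfy our hypotheses. Together with Proposition \ref{prop:main} and the density of smooth functions in $W^{1,p}(\Omega)$, it proves Lemma \ref{lem:family} and completes the proof of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:verify}
If $\Omega$ is an $L^{1,p}$-extension domain, $1<p<\infty$, then {\rm(H1)} and {\rm(H2)} hold with $b=s=p$, some $a\in(1,p)$ and some $R_0>0$.
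\end{lemma}

\begin{proof}
We first show that, for $a$ close to $p$ and $\Phi(t)=\min\{t^a,t^p\}$,
\begin{equation}\label{eq:Phi}
\int_{\R^n}\Phi(v^\sharp)\le C\int_\Omega\Phi(|\nabla v|)\qquad\text{for all }v\in\cF.
\end{equation}
Let $O_\lambda=\{x\in\Omega:v^\sharp(x)>\lambda\}$, which is open, and $F_\lambda=\Omega\setminus O_\lambda$. By \eqref{eq:telescope} there is a $C\lambda$-Lipschitz function $v_\lambda$ on $\R^n$ that agrees with $v$ on $F_\lambda$. In particular $|\nabla v|\le Cv^\sharp$ almost everywhere in $\Omega$.

Fix $x\in F_\lambda$ and $r>0$. Cover $O_\lambda\cap B(x,r)$ by balls $B(y_i,5\rho_i)$ centered in that set, where $\rho_i=\dist(y_i,F_\lambda)<r$ and the balls $B(y_i,\rho_i)$ are disjoint. We use \eqref{eq:telescope} at a point of $F_\lambda\cap B(y_i,2\rho_i)$, and then \eqref{eq:mdc}, to obtain
\[
\int_{\Omega\cap B(x,r)}|v-v_\lambda|\le C\lambda\sum_i\rho_i^{n+1}\le C\lambda r|O_\lambda\cap B(x,2r)|.
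\]
Hence $v^\sharp\le v_\lambda^\sharp+C\lambda M\chi_{O_\lambda}$ on $F_\lambda$. By \eqref{eq:sharp} for the real-valued function $v_\lambda$,
\[
\int_{F_\lambda}(v^\sharp)^p\le C\int_{F_\lambda}|\nabla v|^p+C\lambda^p|O_\lambda|.
\]
Multiplying by $(p-a)\lambda^{a-p-1}$ and integrating over $\lambda>1$ gives
\[
\int_\Omega\Phi(v^\sharp)\le C\int_\Omega|\nabla v|^p\max\{1,v^\sharp\}^{a-p}+C(p-a)\int_\Omega\Phi(v^\sharp),
\]
with $C$ independent of $a$. The last integral is finite by \eqref{eq:sharp}, so it can be absorbed if $p-a$ is small. Since $|\nabla v|\le Cv^\sharp$, we get \eqref{eq:Phi} with $\Omega$ in place of $\R^n$. The full estimate follows from \eqref{eq:outside} and the inequality $\int\Phi(Mf)\le C\int\Phi(|f|)$, which holds by the Marcinkiewicz argument because $a>1$.

Applying \eqref{eq:Phi} to $\lambda v$ and letting $\lambda\to\infty$, we get $\|v^\sharp\|_a\le C\|\nabla v\|_a$. So $\|\nabla Ev\|_a\le C\|\nabla v\|_a$ by \eqref{eq:E}. By \eqref{eq:mdc} there is $\Lambda>1$ such that $|(\Omega\cap\Lambda B)\setminus B|\ge R^n$ for all $B=B(x,R)$ with $x\in\Omega$ and $R\le R_0:=1/\Lambda$. If $v$ vanishes on $\Omega\setminus B$, then $Ev$ vanishes on a fixed portion of $\Lambda B$. The Sobolev--Poincar\'e inequality on $\Lambda B$ now gives (H1) with $\kappa=n/(n-1)$.

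For (H2), let $\zeta$ be a cutoff function supported in $2B$, with $\zeta=1$ on $\frac32B$ and $|\nabla\zeta|\le C/R$. Put $f=r_m\zeta v$ and $\eta=2^{-mp}$. Then
\[
\int_\Omega\Phi(|\nabla f|)\le C2^{-mp}R^n+C\int_{2B}(r_m|\nabla v|)^a\le C2^{-mp}R^n.
\]
The $j$th set in (H2) is contained in $\{f^\sharp\ge2^{j-m}\theta\}$. By \eqref{eq:Phi},
\[
\sum_{j=1}^m2^{jp}|\{f^\sharp\ge2^{j-m}\theta\}|\le C_\theta2^{mp}\int_{\R^n}\min\{1,f^\sharp\}^p\le C_\theta2^{mp}\int_{\R^n}\Phi(f^\sharp)\le C_\theta R^n.\qedhere
\]
\end{proof}

\section{Converses of the necessary condition}

We now prove Theorems \ref{thm:converse} and \ref{thm:single} by checking (H1) and (H2). By H\"older's inequality, $(\mathrm D_p)$ implies $(\mathrm D_q)$ for $1\le q\le p$ with a uniform constant. Given a ball $B=B(x,R)$, we write $r_j=2^{-j}R$, and we fix a cutoff function $0\le\zeta\le1$ supported in $\frac74B$, with $\zeta=1$ on $\frac32B$ and $|\nabla\zeta|\le C/R$. By \eqref{eq:interior}, if $\eta$ is small in terms of $m$ and $\theta$, then for $v$ as in (H2)
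\begin{equation}\label{eq:nearboundary}
\{y\in B:r_j\,\omega_{r_j}v(y)\ge\theta\}\subset\{d<2r_j\}\qquad\text{for }j\le m.
\end{equation}

We will use the following consequence of $(\mathrm P_q)$, $1<q<2$. For every bounded $f\in W^{1,1}_{loc}(\Omega)$,
\begin{equation}\label{eq:sum}
\sum_{j=1}^\infty r_j^{1-q}\int_{\{d<2r_j\}}\omega_{r_j}f\le\frac{CK_q}{q-1}\int_\Omega|\nabla f|\,d^{1-q}.
\end{equation}
To see this, let $\widetilde A$ be the extension of a set $A\subset\Omega$ given by $(\mathrm P_q)$. By \eqref{eq:BVpoincare} and Fubini's theorem,
\[
\sum_jr_j^{1-q}\int_{\{d<2r_j\}}\omega_{r_j}\chi_A\le C\sum_jr_j^{1-q}\,\cH^{n-1}(\partial^M\widetilde A\cap\{d<3r_j\})\le\frac{CK_q}{q-1}P_{d^{1-q}}(A,\Omega).
\]
Now take $A=\{f>t\}$, integrate in $t$, and use \eqref{eq:coarea}.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Assume (1) and let $q_1\in(1,p]$. By Lemma \ref{lem:verify} and Proposition \ref{prop:main}, the inequality $\|u^\sharp\|_q\le C\|\nabla u\|_{L^q(\Omega)}$ holds for restrictions of functions in $C^\infty(\R^n)$, with one constant for all $q$ near $q_1$. For $q\le p$ these restrictions are dense in $W^{1,q}(\Omega)$, by (1). So by \eqref{eq:E} the extension norms are locally bounded on $(1,p]$. Theorem 1.1 of \cite{GBRT} gives $(\mathrm P_q)$ with $K_q$ equal to $C(n,q)$ times the $(n+q+1)$st power of the extension norm. The factor $C(n,q)$ comes from estimates on Whitney cubes, the Sobolev--Poincar\'e inequality on a cube, measure density and the maximal theorem, and is thus locally bounded for $1<q<2$. This proves (2).

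Assume (2). The assumptions pass to smaller exponents, so it suffices to show that $\Omega$ is an $L^{1,p}$-extension domain. By Proposition \ref{prop:main} and \eqref{eq:E}, we need (H1) and (H2) with $b=p$ and some $s=a<p$. Choose $1<a<\min\{p,n/(n-1)\}$ and let $q_0=1+(p-1)/a'$. H\"older's inequality and $(\mathrm D_p)$ give, for every ball $B$ of radius $R$,
\begin{equation}\label{eq:Holder}
\int_{\Omega\cap B}|\nabla v|\,d^{1-q_0}\le CR^{n-q_0}\cE(v,B)^{1/a}.
\end{equation}

\medskip
\emph{Step 1: Proof of {\rm(H1)}.} Choose $R_0$ with $|B(0,R_0)|\le|\Omega|/2$. Let $v$ and $B=B(x,R)$ be as in (H1), and put $\mu=|\{v\ge1\}|$. We claim that
\begin{equation}\label{eq:mu}
\mu^{(n-1)/n}\le CR^{n-1}\cE(v,B)^{1/a}.
\end{equation}
This is (H1) with $\kappa=n/((n-1)a)>1$. If $d(x)\ge2R$, the claim follows from the Sobolev inequality in $\R^n$.

Suppose that $d(x)<2R$. Let $0<t<1$, let $A=\{v>t\}\subset B$, and let $\widetilde A$ be the extension given by $(\mathrm P_{q_0})$. Let $\rho$ be the smallest of the numbers $2^kR$, $k\ge0$, for which
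\[
|B(x,\rho)\setminus\widetilde A|\ge2^{-n-1}|\Omega|\rho^n.
\]
It exists, since this inequality holds for $1\le\rho<2$. We have $|\widetilde A\cap B(x,\rho)|\ge\mu$. If $\rho>R$, then by minimality also $|\widetilde A\cap B(x,\rho)|\ge c\rho^n$. As $d\le3\rho$ on $B(x,\rho)$ and $\mu\le CR^n$, the relative isoperimetric inequality in $B(x,\rho)$ gives in both cases
\[
R^{1-q_0}\mu^{(n-1)/n}\le CP_{d^{1-q_0}}(\widetilde A,\R^n)\le CP_{d^{1-q_0}}(\{v>t\},\Omega).
\]
Integrating in $t$ and using \eqref{eq:coarea} and \eqref{eq:Holder}, we get \eqref{eq:mu}. By Lemma \ref{lem:density}, the measure density condition and the operators $E_k$ are now available.

\medskip
\emph{Step 2: A truncated form of \eqref{eq:sum}.} Let $v$ and $B$ be as in (H2), with $\eta\le1$. Put $f=\zeta v$ and
\[
\alpha_j=R^{1-n}\int_{\{d<2r_j\}}\omega_{r_j}f,\qquad\Sigma_j(q)=\sum_{i=1}^j2^{i(q-1)}\alpha_i.
\]
Since $\cE(f,2B)\le C$, the estimates \eqref{eq:sum} and \eqref{eq:Holder} give
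\begin{equation}\label{eq:start}
\Sigma_j(q_0)\le C\qquad\text{for all }j.
\end{equation}
We claim that there is a constant $K$ such that
\begin{equation}\label{eq:truncated}
\Sigma_j(q)\le K\big(1+2^{j(q-1)}\alpha_j\big)\qquad\text{if }q_0\le q\le p\text{ and }2^j\eta^{1/a}\le1.
\end{equation}

Choose $k$ with $r_j/2<C_02^{-k}\le r_j$, and let $Q\in\cW_k$ meet $\Omega$. By \eqref{eq:gradE} and \eqref{eq:pair},
\[
\sup_Q|\nabla E_kf|+r_j^{-n-1}\int_{\Omega\cap Q}|f-E_kf|\le C\inf_Q\omega_{r_j}f.
\]
By $(\mathrm D_q)$ we have $\int_Qd^{1-q}\le C\int_Q(d+r_j)^{1-q}$. Summing over the cubes, we obtain
\begin{equation}\label{eq:smoothing}
\int_\Omega|\nabla E_kf|\,d^{1-q}+\int_\Omega|f-E_kf|(d+r_j)^{-q}\le C\int_{\R^n}(d+r_j)^{1-q}\omega_{r_j}f.
\end{equation}
Now write $f=E_kf+(f-E_kf)$. To the first term we apply \eqref{eq:sum}, whose constant is bounded for $q_0\le q\le p$. For the second term Fubini's theorem gives
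\begin{align*}
\sum_{i=1}^jr_i^{1-q}\int_{\{d<2r_i\}}\omega_{r_i}(f-E_kf)&\le C\sum_{i=1}^jr_i^{-q}\int_{\Omega\cap\{d<3r_i\}}|f-E_kf|\\
&\le C\int_\Omega|f-E_kf|(d+r_j)^{-q}.
\end{align*}
So $R^{n-q}\Sigma_j(q)$ is at most a constant times the right-hand side of \eqref{eq:smoothing}. We split that integral according to whether $d<2r_j$, and use \eqref{eq:interior} on the other part. This yields
\[
\Sigma_j(q)\le C2^{j(q-1)}\alpha_j+CR^{q-n}\int_\Omega|\nabla f|(d+r_j)^{1-q}.
\]
Since $|\nabla f|\le(C/R+|\nabla v|)\chi_{2B}$, the last term is at most $C+C2^j\eta^{1/a}$, by $(\mathrm D_q)$. This proves \eqref{eq:truncated}.

\medskip
\emph{Step 3: From $q_0$ to $p$.} Define $\varepsilon>0$ by $4^\varepsilon=1+1/(2K)$, and let $l=\lceil(p-q_0)/\varepsilon\rceil$. Given $m$, put $J=2^lm$ and require $\eta\le2^{-Ja}$, so that \eqref{eq:truncated} holds for $j\le J$.

Suppose that $2i\le J$ and $\Sigma_i(q)>2K$. For $i<j\le J$ we then have $K<\frac12\Sigma_j(q)$, and \eqref{eq:truncated} gives $\Sigma_j(q)\le2K(\Sigma_j(q)-\Sigma_{j-1}(q))$. Hence $\Sigma_j(q)\ge4^\varepsilon\Sigma_{j-1}(q)$. For $q-\varepsilon\le\tilde q\le q$ it follows that
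\[
\Sigma_{2i}(\tilde q)\ge4^{-i\varepsilon}\Sigma_{2i}(q)\ge\Sigma_i(q).
\]
Thus in every case $\Sigma_i(q)\le\max\{2K,\Sigma_{2i}(\tilde q)\}$. Using this $l$ times, and then \eqref{eq:start}, we get
\[
\Sigma_m(p)\le\max\{2K,\Sigma_J(q_0)\}\le C,
\]
with $C$ independent of $m$. On $B$ we have $\omega_{r_j}v=\omega_{r_j}f$ for $j\ge1$. By \eqref{eq:nearboundary} and Chebyshev's inequality, the sum in (H2) with $b=p$ is at most $\theta^{-1}R^n\Sigma_m(p)$. This proves (H2), and with it the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Let $p^*=np/(n-p)$ and fix $a_0$ with $p<a_0<\min\{2,p^*\}$. We check (H1) and (H2) for $b=p$ and every $s=a\in(p,a_0]$, with $\kappa$, $C_1$ and $C_\theta$ independent of $a$. The number $\delta$ of Proposition \ref{prop:main} is then independent of $a$ as well. The first assertion follows from that proposition and \eqref{eq:E}, by choosing $a<q$.

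Take $R_0$ with $|B(0,R_0)|\le|\Omega|/2$. A function $v$ as in (H1) vanishes on half of $\Omega$, so $(\mathrm S_p)$ gives
\[
|\{v\ge1\}|\le C\|\nabla v\|_p^{p^*}\le CR^n\cE(v,B)^{p^*/a}.
\]
As also $|\{v\ge1\}|\le|B|$, we get (H1) with $\kappa=p^*/a_0$.

Let $v$ and $B$ be as in (H2). Denote by $X$ the set of $y\in\Omega\cap\frac74B$ such that
\[
\int_{B(y,\rho)}|\nabla v|^a>\eta^{1/2}R^{p-a}\rho^{n-p}\qquad\text{for some }\rho\le R/4.
\]
By the Vitali covering lemma, $X$ is covered by balls $B(y_i,\rho_i)$ with $\sum_i\rho_i^{n-p}\le C\eta^{1/2}R^{n-p}$. Since $a>p$, at each point $y$ of $Y=(\Omega\cap\frac74B)\setminus X$ the quantity $W$ of Lemma \ref{lem:density}, formed with $v$, satisfies
\[
LW(y,R/4)\le C\eta^{1/(2a)}\sum_{j=0}^\infty2^{-j(1-p/a)}=:\tau.
\]
If $y,y'\in Y$ and $|v(y)-v(y')|>2\tau$, then $S(y,R/4)$ and $S(y',R/4)$ are disjoint subsets of $2B$, each of measure at least $cR^n$. Hence $v(Y)$ is contained in a finite union $V$ of open intervals with $|V|\le C\tau$. Define
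\[
\varphi(t)=|[0,t]\setminus V|,\qquad\psi(y)=\sup_i\min\Big\{1,\Big(2-\frac{|y-y_i|}{\rho_i}\Big)_+\Big\},\qquad f=\zeta(1-\psi)\,\varphi\circ v.
\]
The gradient of $\varphi\circ v$ vanishes on $Y$, and $\zeta(1-\psi)$ vanishes on $\Omega\setminus Y$. So $|\nabla f|\le|\nabla\zeta|+|\nabla\psi|$ almost everywhere, and $(\mathrm D_p)$ gives
\[
\int_\Omega|\nabla f|\,d^{1-p}\le CR^{n-p}+C\sum_i\rho_i^{n-p}\le CR^{n-p}.
\]
On the other hand,
\[
R^{-n}\int_{\Omega\cap\frac32B}|f-v|\le C|V|+CR^{-n}\sum_i\rho_i^n,
\]
and this tends to zero with $\eta$. So if $\eta$ is small in terms of $a$, $m$ and $\theta$, then $r_j\,\omega_{r_j}f\ge\theta/2$ on the $j$th set in (H2), for all $j\le m$. By \eqref{eq:nearboundary}, Chebyshev's inequality and \eqref{eq:sum}, the sum in (H2) is at most $C\theta^{-1}R^n$, as required.

For the second assertion, recall that $(\mathrm S_p)$ and $(\mathrm P_p)$ are necessary for extension. Call $p$ exceptional if $(\mathrm D_p)$, $(\mathrm S_p)$ and $(\mathrm P_p)$ hold but $\Omega$ is not an $L^{1,p}$-extension domain. Each exceptional $p$ is the left endpoint of an open interval that contains no exceptional exponent. These intervals are pairwise disjoint, so there are at most countably many of them.
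\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP2000} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{Bojarski} B. Bojarski, \emph{Remarks on Sobolev imbedding inequalities}, Complex analysis, Joensuu 1987, Lecture Notes in Math. 1351, Springer, 1988, 52--68.

\bibitem{BM1967} Yu. D. Burago and V. G. Maz'ya, \emph{Potential theory and function theory for irregular regions}, Consultants Bureau, New York, 1969 (Russian original 1967).

\bibitem{F1969} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{GIZ} M. Garc\'ia-Bravo, T. Ikonen and Z. Zhu, \emph{Extensions and approximations of Banach-valued Sobolev functions}, arXiv:2208.12594.

\bibitem{GBR2022} M. Garc\'ia-Bravo and T. Rajala, \emph{Strong $BV$-extension and $W^{1,1}$-extension domains}, J. Funct. Anal. 283 (2022), 109665.

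\bibitem{GBRT} M. Garc\'ia-Bravo, T. Rajala and J. Takanen, \emph{A necessary condition for Sobolev extension domains in higher dimensions}, Nonlinear Anal. 240 (2024), 113446; arXiv:2207.00541.

\bibitem{HKT2008} P. Haj\l asz, P. Koskela and H. Tuominen, \emph{Sobolev embeddings, extensions and measure density condition}, J. Funct. Anal. 254 (2008), 1217--1234.

\bibitem{HK1991} D. Herron and P. Koskela, \emph{Uniform, Sobolev extension and quasiconformal circle domains}, J. Anal. Math. 57 (1991), 172--202.

\bibitem{Jones} P. W. Jones, \emph{Quasiconformal mappings and extendability of functions in Sobolev spaces}, Acta Math. 147 (1981), 71--88.

\bibitem{KZ} S. Keith and X. Zhong, \emph{The Poincar\'e inequality is an open ended condition}, Ann. of Math. 167 (2008), 575--599.

\bibitem{KRZ2015} P. Koskela, T. Rajala and Y. R.-Y. Zhang, \emph{A geometric characterization of planar Sobolev extension domains}, arXiv:1502.04139.

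\bibitem{Lewis} J. L. Lewis, \emph{On very weak solutions of certain elliptic systems}, Comm. Partial Differential Equations 18 (1993), 1515--1537.

\bibitem{MM2026} R. Mishra and K. Mohanta, \emph{How to recognise extension domains}, arXiv:2604.23598.

\bibitem{RdF} J. L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. 106 (1984), 533--547.

\bibitem{S2006} P. Shvartsman, \emph{Local approximations and intrinsic characterization of spaces of smooth functions on regular subsets of $\R^n$}, Math. Nachr. 279 (2006), 1212--1241.

\bibitem{S2010} P. Shvartsman, \emph{On Sobolev extension domains in $\R^n$}, J. Funct. Anal. 258 (2010), 2205--2245.

\bibitem{stein} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
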